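\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ \textsc{Step #1}: #2\par\noindent}
\newcommand{\topic}[1]{\medskip\noindent$\diamond$ \textbf{#1}\par\noindent}

\title[Diffusions on co-evolutionary networks]{A short proof of the mean-field limit for interacting diffusions on co-evolutionary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

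\begin{abstract}
Cabrera-Nyst and Poyato recently identified the mean-field limit of diffusions whose interaction weights adapt to the states through a non-linear rule. Their theorem assumes neither convergence of the initial data nor regularity in the labels. We give a short, self-contained proof of the whole theorem. The limiting data are obtained by sorting the agents lexicographically. Each agent is then coupled directly to the limit equation, and rounding the trajectories to finitely many paths bounds the error by a variance and a cut norm. This one estimate controls both the states and the weights. The proof also shows that the relabelings can be taken to be permutations of the agents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an adaptive network the connections drive the agents, and the agents in turn modify the connections. A basic model of this feedback is
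\begin{equation}\label{eq:particles}
\begin{aligned}
&dX_i^N(t)=\sum_{j=1}^N w_{ij}^N(t)\,K(X_i^N(t),X_j^N(t))\,dt+\sqrt{2\nu}\,dB_i^N(t),\\
&\frac{d}{dt}w_{ij}^N(t)=\frac1N\,\Gamma(X_i^N(t),X_j^N(t),Nw_{ij}^N(t)),\\
&X_i^N(0)=X_{i,0}^N\in\R^d,\qquad w_{ij}^N(0)=w_{ij,0}^N\in\R,
\end{aligned}
\end{equation}
for $1\le i,j\le N$ and $t\in[0,T]$. Here $\nu\ge0$, and the $B_i^N$ are independent standard Wiener processes, independent of the initial data. Cabrera-Nyst and Poyato \cite[Theorems 1.1 and 6.1]{CP} determined the behavior of \eqref{eq:particles} as $N\to\infty$. Our purpose is to give a simpler proof of their theorem.

\subsection{Review of earlier work}\leavevmode

\topic{Exchangeable systems.}
For $\Gamma=0$ and $w^N_{ij}=1/N$, the classical method compares each particle with a solution of the limit equation driven by the same noise \cite{Sz}. Tanaka \cite{Ta} observed that, for additive noise, this solution is a deterministic function of the initial state and the noise path; see also \cite{CDFM}. We use both ideas.

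\topic{Static networks.}
For $\Gamma=0$ and heterogeneous weights, the limit involves a graphon or a related object \cite{BCW,JPS}. The cut norm can be brought into the estimates by approximating the interaction with sums of products, as in \cite{BCW}. Graphons are compact modulo relabeling \cite{LS07}. A non-linear function of the weights requires their measure-valued analogue, the probability-graphons of \cite{LS10,ADW}.

\topic{Co-evolutionary networks.}
Affine plasticity rules are treated in \cite{GKX,Zh}, and other classes of adaptive systems in \cite{Ay,Ry,Th}. Chaintron and Diez \cite{CD} extend Tanaka's construction to adaptive networks, and obtain the limit under continuity assumptions in one label. Fournier and Zhou \cite{FZ} use a direct coupling to handle non-linear and noisy weights, for initial data sampled from a fixed Aldous--Hoover representation.

The theorem of \cite{CP} imposes no such structure on the data. Its proof, the only one we know of, begins with a compactness theory for quotient spaces of node-edge probability-graphons. It then constructs an intermediate McKean--Vlasov system with $N$ components and compares it with \eqref{eq:particles}. A stability estimate leads from the intermediate system to the limit, and a tensorization lemma transfers the result to the weights.

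\subsection{The main result}

We work under the following hypotheses.

\begin{assumption}[On the coefficients]\label{as:coef}
The kernel $K:\R^d\times\R^d\to\R^d$ is bounded and Lipschitz. The plasticity function $\Gamma:\R^d\times\R^d\times\R\to\R$ is $L_\Gamma$-Lipschitz, and $|\Gamma(x,y,w)|\le C_\Gamma(1+|w|)$.
\end{assumption}

\begin{assumption}[On the size of the initial data]\label{as:size}
There are $M,\delta>0$ such that, for all $N$,
\[
\max_{i,j}N|w_{ij,0}^N|\le M\quad\text{a.s.},\qquad
\frac1N\sum_{i=1}^N\E|X_{i,0}^N|^{2+\delta}\le M.
\]
\end{assumption}

\begin{assumption}[On independence]\label{as:ind}
For every $N$ and $i$, the $2N$ random variables $X_{1,0}^N,\dots,X_{N,0}^N$, $w_{i1,0}^N,\dots,w_{iN,0}^N$ are independent.
\end{assumption}

The first two assumptions are those of \cite{CP}. The third holds when all initial states and weights are independent, as they are there. The limit system is indexed by labels $\xi,\eta\in I=[0,1]$ and paths $y\in\cC=C([0,T];\R^d)$:
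\begin{equation}\label{eq:limit}
\begin{aligned}
&dX(t,\xi)=\int_I\int_{\cC}\Big(\int_\R w\,q_y^{\xi,\eta}(t,dw)\Big)K(X(t,\xi),y(t))\,\mu^\eta(dy)\,d\eta\,dt+\sqrt{2\nu}\,dB(t,\xi),\\
&\partial_tq_y^{\xi,\eta}+\partial_w\big(\Gamma(X(t,\xi),y(t),w)\,q_y^{\xi,\eta}\big)=0,\\
&X(0,\xi)=X_0(\xi)\sim\mu_0^\xi,\qquad q_y^{\xi,\eta}(0)=q_0^{\xi,\eta},\qquad \mu^\xi=\Law X(\cdot,\xi).
\end{aligned}
\end{equation}
Each $B(\cdot,\xi)$ is a Wiener process independent of $X_0(\xi)$. The following is a first statement of the theorem; the modes of convergence are specified in Theorem \ref{th:full}.

\begin{theorem}[Cabrera-Nyst and Poyato]\label{th:main}
Let Assumptions \ref{as:coef}--\ref{as:ind} hold. After permuting the agents and passing to a subsequence, the labeled empirical distributions of the trajectories and of the weights in \eqref{eq:particles} converge to deterministic limits. These limits are given by the unique solution of \eqref{eq:limit} for some data $(\mu_0,q_0)$.
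\end{theorem}

The proof rests on two lemmas. Lemma \ref{le:sort} says that countably many finite colorings of the agents converge simultaneously, along a subsequence, once the agents are sorted lexicographically. This produces $(\mu_0,q_0)$ without quotient spaces or martingales. Lemma \ref{le:key} says that solutions of the limit equation, fed with the initial states and noises of the particles, almost solve \eqref{eq:particles}. It holds uniformly over bounded Lipschitz observables of an edge, so it applies to the drift and to the evolved weights alike. It replaces the intermediate system, the stability estimate and the tensorization lemma. We use no result of \cite{CP} or of graph limit theory, and no stochastic calculus.

Section \ref{sec:prelim} constructs the limiting data and Section \ref{sec:wp} solves \eqref{eq:limit}. Section \ref{sec:prop} contains the coupling estimate, from which Section \ref{sec:proof} deduces the theorem. Section \ref{sec:ext} records some by-products.

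\medskip
\noindent\textbf{Notation:}
We put $J=[-M,M]$, $[N]=\{1,\dots,N\}$ and $I_i^N=[\frac{i-1}N,\frac iN)$. A vector $(u_i)_{i\in[N]}$ is identified with the step function equal to $u_i$ on $I_i^N$, and a matrix with the corresponding step function on $I^2$. For $x\in\cC$, let $\|x\|_t=\max_{s\le t}|x(s)|$ and $\|x\|=\|x\|_T$. Products carry the sum metric. The set $\BL_1(E)$ consists of the $1$-Lipschitz functions $E\to[-1,1]$. We write $m(f)=\int f\,dm$ and $d_\BL(m,m')=\sup_{f\in\BL_1}|m(f)-m'(f)|$. Finally, $W_2$ is the quadratic Wasserstein distance.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibered measures and probability-graphons}

A \emph{fibered measure} on a Polish space $E$ is a measurable family $\mu=(\mu^\xi)_{\xi\in I}$ in $\cP(E)$. We identify it with the probability measure $\mu^\xi(dx)\,d\xi$ on $E\times I$. For fibered measures with finite second moment, set
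\[
d_{W_2,2}(\mu,\tilde\mu)=\Big(\int_IW_2(\mu^\xi,\tilde\mu^\xi)^2\,d\xi\Big)^{1/2}.
\]
We need two textbook facts. First, $W_2^2$ is convex under mixtures \cite[Theorem 4.8]{Vi}, so that $W_2(\mu,\tilde\mu)\le d_{W_2,2}(\mu,\tilde\mu)$. Second, $(\cP_2(\R^d),W_2)$ is Polish, and its subsets $\{m:\int|x|^{2+\delta}\,dm\le R\}$ are compact \cite[Proposition 7.1.5]{AGS}. For $E=\R^d$, the distance $d_{W_2,2}$ is therefore complete, being the $L^2$ distance between maps into a complete space.

A \emph{probability-graphon} is a measurable family $q=(q^{\xi,\eta})_{\xi,\eta\in I}$ in $\cP(\R)$. We identify it with a probability measure on $\R\times I^2$, and write $q(h)$ for the kernel $(\xi,\eta)\mapsto q^{\xi,\eta}(h)$. With $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(I^2)$, define
\begin{gather*}
\|U\|_\square=\sup_{a,b}|\langle U,a\otimes b\rangle|=\sup_b\int_I\Big|\int_IU(\xi,\eta)b(\eta)\,d\eta\Big|\,d\xi,\\
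d_{\BL,\square}(q,\tilde q)=\sup_{h\in\BL_1(\R)}\|q(h)-\tilde q(h)\|_\square .
\end{gather*}
Here and below, $a$ and $b$ range over deterministic measurable functions $I\to[-1,1]$. By density, continuous $a,b$ give the same supremum for bounded $U$. In \cite{CP} they are restricted to indicator functions, so convergence in our distance implies convergence in theirs.

The only law of large numbers that we use is the following. Let $(V_\xi)_{\xi\in I}$ be a jointly measurable random function with $|V_\xi|\le1$, whose restrictions to $I_1^N,\dots,I_N^N$ are independent. Then
\begin{equation}\label{eq:lln}
\E\Big|\int_I(V_\xi-\E V_\xi)\,d\xi\Big|\le N^{-1/2},
\end{equation}
because the integral is a sum of $N$ independent centered terms of variance at most $N^{-2}$.

\subsection{Compactness by sorting}

The laws of the initial data are the step functions
\[
\bar\mu_0^N=\big(\Law X_{i,0}^N\big)_{i\in[N]},\qquad
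\bar q_0^N=\big(\Law(Nw_{ij,0}^N)\big)_{i,j\in[N]}.
\]
We make them converge by means of the next lemma. It is a discrete form of the rearrangement of nested partitions into intervals in \cite{LS07}. A simultaneous rearrangement of countably many functions is also used in \cite{JPS}.

\begin{lemma}[Sorting]\label{le:sort}
Let $A_1,A_2,\dots$ be finite sets, and let $c_k^N:[N]\to A_k$ for $k,N\ge1$. One can permute each $[N]$ and choose a subsequence of $N$ along which, for every $k$ and almost every $\xi$, the value $c_k^N(\xi)$ is eventually constant.
\end{lemma}

\begin{proof}
Order each $A_k$. Permute $[N]$ so that the infinite words $(c_1^N(i),c_2^N(i),\dots)$ are lexicographically non-decreasing in $i$. For each finite word $u\in A_1\times\dots\times A_k$, the set where $(c_1^N,\dots,c_k^N)(\xi)\le u$ is then an interval $[0,s_u^N)$. There are countably many finite words, so along a diagonal subsequence $s_u^N\to s_u$ for all $u$. Suppose that $\xi$ is none of the $s_u$. The finitely many comparisons $\xi<s_u^N$ with $u$ of length $k$ eventually stabilize, and they determine $c_k^N(\xi)$.
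\end{proof}

Step 2 below is the greedy decomposition of Frieze and Kannan \cite{FK}. For another approach to cut-norm compactness through weak limits, see \cite{DH}.

\begin{proposition}\label{pr:compact}
Let Assumption \ref{as:size} hold. There are a fibered measure $\mu_0$ on $\R^d$ with finite second moment and a probability-graphon $q_0$ with values in $\cP(J)$ such that, after deterministic permutations of the agents and along a subsequence,
\begin{equation}\label{eq:data}
d_{W_2,2}(\bar\mu_0^N,\mu_0)\to0,\qquad d_{\BL,\square}(\bar q_0^N,q_0)\to0.
\end{equation}
\end{proposition}

\begin{proof}
We approximate the data by finite colorings, uniformly in $N$, and then sort.

\step{1}{Coloring the states.}
Given $n\ge1$, choose $R$ with $MR^{-\delta/(2+\delta)}\le n^{-2}$. Let $A_n\subset\cP_2(\R^d)$ consist of the Dirac mass at $0$ and a finite $\frac1n$-net of $\{m:\int|x|^{2+\delta}\,dm\le R\}$. Let $c_n^N(i)$ be a point of $A_n$ nearest to $\Law X_{i,0}^N$, and put $M_i=\E|X_{i,0}^N|^{2+\delta}$. The squared distance between these two measures is at most $n^{-2}$ if $M_i\le R$. Otherwise it is at most $\E|X^N_{i,0}|^2\le M_i^{2/(2+\delta)}\le M_iR^{-\delta/(2+\delta)}$. Averaging over $i$ gives
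\begin{equation}\label{eq:nodes}
d_{W_2,2}(\bar\mu_0^N,c_n^N)\le 2/n.
\end{equation}

\step{2}{Coloring the weights.}
Let $(h_r)_{r\ge1}$ be dense in $\BL_1(J)$ for the uniform norm, and put $U_r^N=\bar q_0^N(h_r)$. For all $r,n,N$ there are vectors $a^N_{r,n,l},b^N_{r,n,l}\in\{-1,0,1\}^N$ such that
\begin{equation}\label{eq:edges}
\Big\|U_r^N-\frac1n\sum_{l=1}^{n^2}a^N_{r,n,l}\otimes b^N_{r,n,l}\Big\|_\square\le\frac1n .
\end{equation}
Indeed, if a matrix $U$ has $\|U\|_\square>1/n$, bilinearity gives $a,b\in\{-1,1\}^N$ with $\langle U,a\otimes b\rangle>1/n$. Then
\[
\|U-\tfrac1n\,a\otimes b\|_{L^2}^2<\|U\|_{L^2}^2-n^{-2}.
\]
Since $\|U_r^N\|_{L^2}\le1$, such a subtraction can be repeated at most $n^2$ times starting from $U_r^N$. We pad the resulting sum with zeros.

\step{3}{Sorting.}
Apply Lemma \ref{le:sort} to the countable family of all colorings $c_n^N$, $a^N_{r,n,l}$, $b^N_{r,n,l}$. The permutations preserve \eqref{eq:nodes} and \eqref{eq:edges}. For fixed $r$ and $n$, bounded convergence shows that the approximants in these two inequalities converge along the subsequence. The first converges for $d_{W_2,2}$, and the second in $L^1(I^2)$, hence in cut norm. As $n$ is arbitrary, $(\bar\mu_0^N)_N$ is Cauchy for $d_{W_2,2}$ and each $(U_r^N)_N$ is Cauchy in cut norm. Completeness gives $\mu_0$.

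\step{4}{The limiting probability-graphon.}
Since $J\times I^2$ is compact, $\bar q_0^N$ converges narrowly along a further subsequence. The limit has Lebesgue marginal on $I^2$, so it disintegrates into a probability-graphon $q_0$. For continuous $a,b$,
\[
|\langle U_r^N-q_0(h_r),a\otimes b\rangle|
=\lim_{N'}|\langle U_r^N-U_r^{N'},a\otimes b\rangle|
\le\limsup_{N'}\|U_r^N-U_r^{N'}\|_\square .
\]
Thus the functions $h\mapsto\|\bar q_0^N(h)-q_0(h)\|_\square$ tend to zero at every $h_r$. They are $2$-Lipschitz on the compact set $\BL_1(J)$, so they tend to zero uniformly.
\end{proof}

\section{Well-posedness of the limit system}\label{sec:wp}

For $x,y\in\cC$ and $w\in J$, let $\Phi_t(x,y,w)$ be the solution at time $t$ of $\dot u=\Gamma(x(t),y(t),u)$, $u(0)=w$. Put
\[
\Pi_t(x,y,w)=\Phi_t(x,y,w)\,K(x(t),y(t)).
\]
Gr\"onwall's lemma gives $1+|\Phi_t|\le(1+M)e^{C_\Gamma T}$. It also shows that $\Phi_t$ is $e^{L_\Gamma T}$-Lipschitz in $w$ and in the restrictions of $x,y$ to $[0,t]$. As $K$ is bounded and Lipschitz, there is $L\ge1$ such that both $G=\Phi$ and $G=\Pi$ satisfy
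\begin{equation}\label{eq:lip}
|G_t|\le L,\qquad |G_t(x,y,w)-G_t(x',y',w')|\le L\big(\|x-x'\|_t+\|y-y'\|_t+|w-w'|\big)
\end{equation}
on $\cC^2\times J$. Both are continuous in $t$.

The second line of \eqref{eq:limit} is a continuity equation whose velocity is continuous, and uniformly Lipschitz in $w$. Its unique narrowly continuous distributional solution in $\cP(\R)$ is the push-forward of the initial measure by the flow \cite[Section 8.1]{AGS}:\footnote{The integrability of the velocity required in \cite{AGS} is automatic, since every solution has bounded support. To see this, test with $\chi(e^{-3C_\Gamma t}(1+w^2))$, where $\chi$ is a smooth non-increasing cutoff equal to $1$ on $[0,1+M^2]$. The integral of this function is non-decreasing in $t$, so it remains equal to $1$.}
\begin{equation}\label{eq:char}
q_y^{\xi,\eta}(t)=\Phi_t(X(\cdot,\xi),y,\cdot)_\#q_0^{\xi,\eta}.
\end{equation}
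For a fibered measure $m$ on $\cC$, define the drift
\[
\beta_t(\xi,x,m)=\int_I\int_\cC\int_J\Pi_t(x,y,w)\,q_0^{\xi,\eta}(dw)\,m^\eta(dy)\,d\eta .
\]
With the input $Z(t,\xi)=X_0(\xi)+\sqrt{2\nu}\,B(t,\xi)$, the system \eqref{eq:limit} becomes
\begin{equation}\label{eq:closed}
X(t,\xi)=Z(t,\xi)+\int_0^t\beta_s(\xi,X(\cdot,\xi),\mu)\,ds,\qquad\mu^\xi=\Law X(\cdot,\xi).
\end{equation}
As in \cite{CP}, a \emph{strong solution} is a family of continuous processes with two properties. The map $\xi\mapsto\mu^\xi$ is measurable. For almost every $\xi$, the process $X(\cdot,\xi)$ is adapted to $(X_0(\xi),B(\cdot,\xi))$ and satisfies \eqref{eq:closed} almost surely. No joint measurability in the label and the sample point is required.

The law $\lambda^\xi$ of $Z(\cdot,\xi)$ depends only on $\mu_0^\xi$, and is measurable in $\xi$. The next proposition is Tanaka's construction \cite{Ta}, in the form used in \cite[Theorem 3.1]{CD}.

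\begin{proposition}\label{pr:wp}
Let Assumption \ref{as:coef} hold, let $\mu_0$ have finite second moment, and let $q_0$ take values in $\cP(J)$. There is a Borel map $F:I\times\cC\to\cC$ such that, with $\mu^\xi=F(\xi,\cdot)_\#\lambda^\xi$,
\begin{gather}
F(\xi,z)(t)=z(t)+\int_0^t\beta_s(\xi,F(\xi,z),\mu)\,ds,\label{eq:F}\\
\|F(\xi,z)-F(\xi,z')\|_t\le e^{Lt}\|z-z'\|_t\label{eq:Flip}
\end{gather}
for all $\xi,z,z',t$. The fibered measure $\mu$ has finite second moment. For every choice of $X_0$ and $B$, the unique strong solution of \eqref{eq:closed} is $X(\cdot,\xi)=F(\xi,Z(\cdot,\xi))$, and its law is $\mu$.
\end{proposition}

\begin{proof}
The Borel maps $F$ with $\sup_{\xi,z}\|F(\xi,z)-z\|\le LT$ form a complete space for the distance
\[
d_*(F,F')=\sup_{\xi,z,t}e^{-4Lt}\|F(\xi,z)-F'(\xi,z)\|_t .
\]
Let $\mathcal TF$ be the right-hand side of \eqref{eq:F}, with $\mu^\eta=F(\eta,\cdot)_\#\lambda^\eta$. It is Borel by Fubini's theorem, and it belongs to the same space because $|\beta|\le L$. By \eqref{eq:lip},
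\[
\|\mathcal TF(\xi,z)-\mathcal TF'(\xi,z)\|_t\le2L\,d_*(F,F')\int_0^te^{4Ls}\,ds\le\tfrac12e^{4Lt}d_*(F,F').
\]
So $\mathcal T$ is a contraction, and its fixed point satisfies \eqref{eq:F}. Gr\"onwall's lemma gives \eqref{eq:Flip}, which also shows that $F(\xi,Z(\cdot,\xi))$ is adapted. The moment bound follows from $\|F(\xi,z)\|\le\|z\|+LT$.

Let $X,X'$ be two strong solutions with the same inputs. Let $u(t)$ be the supremum of $\E\|X(\cdot,\xi)-X'(\cdot,\xi)\|_t$ over the labels at which both satisfy \eqref{eq:closed}. Then $u\le2LT$. The pair $(X(\cdot,\eta),X'(\cdot,\eta))$ couples the two laws at the label $\eta$, so \eqref{eq:lip} gives $u(t)\le2L\int_0^tu(s)\,ds$. Hence $u=0$.
\end{proof}

\section{Propagation of independence}\label{sec:prop}

In this section Assumptions \ref{as:coef}--\ref{as:ind} hold, and $N\to\infty$ along a sequence satisfying \eqref{eq:data}. We take $F$ and $\mu$ from Proposition \ref{pr:wp}. For $\xi\in I_i^N$ and $\eta\in I_j^N$, suppressing $N$ from the notation, put
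\[
X_\xi=X_i^N,\qquad Z_\xi=X_{i,0}^N+\sqrt{2\nu}\,B_i^N,\qquad v_{\xi\eta}=Nw_{ij,0}^N .
\]
Then $Nw_{ij}^N(t)=\Phi_t(X_\xi,X_\eta,v_{\xi\eta})$, and \eqref{eq:particles} reads
\begin{equation}\label{eq:X}
X_\xi(t)=Z_\xi(t)+\int_0^t\int_I\Pi_s(X_\xi,X_\eta,v_{\xi\eta})\,d\eta\,ds .
\end{equation}
By \eqref{eq:lip} and Picard iteration, this finite system has a unique solution, path by path. We compare it with
\[
Y_\xi=F(\xi,Z_\xi),\qquad \rho^\xi=\Law Y_\xi .
\]
The function $Y$ is jointly measurable, and its restrictions to $I_1^N,\dots,I_N^N$ are independent. For each $\xi$, couple $\bar\mu_0^{N,\xi}$ and $\mu_0^\xi$ optimally, add the same independent noise to both, and apply \eqref{eq:Flip}. This gives
\begin{equation}\label{eq:alpha}
\alpha_N:=d_{W_2,2}(\rho,\mu)\le e^{LT}d_{W_2,2}(\bar\mu_0^N,\mu_0)\to0 .
\end{equation}

Next we round $Y$ to a finite set of paths that does not depend on $N$. Fix $\varepsilon>0$. Since $\cC$ is separable and $\mu$ has finite second moment, dominated convergence gives a finite set $Q\subset\cC$ with
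\[
\int_I\int_\cC\operatorname{dist}(x,Q)^2\,\mu^\xi(dx)\,d\xi\le\varepsilon^2 .
\]
Let $\pi:\cC\to Q$ send each path to a nearest point, with ties broken in a fixed order. Write $\|\cdot\|_{L^2}$ for the norm of $L^2(\Omega\times I;\cC)$. Because $\operatorname{dist}(\cdot,Q)$ is $1$-Lipschitz, Minkowski's inequality yields
\begin{equation}\label{eq:round}
\|Y-\pi Y\|_{L^2}\le\varepsilon+\alpha_N .
\end{equation}

For a bounded Lipschitz function $H$ on $\cC^2\times J$, define
\[
\bar H(\xi,\eta,x)=\int_\cC\int_JH(x,y,w)\,q_0^{\xi,\eta}(dw)\,\mu^\eta(dy),\qquad
D_H(\xi,\eta)=H(Y_\xi,Y_\eta,v_{\xi\eta})-\bar H(\xi,\eta,Y_\xi).
\]
Thus $D_H$ is the error made by replacing the neighbor and the weight with their limiting distributions.

\begin{lemma}[Averaging over neighbors]\label{le:key}
As $N\to\infty$,
\[
\Delta_N:=\sup_{H\in\BL_1(\cC^2\times J)}\ \sup_{b}\ \E\int_I\Big|\int_ID_H(\xi,\eta)\,b(\eta)\,d\eta\Big|\,d\xi\to0 .
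\]
\end{lemma}

\begin{proof}
Take $\varepsilon,Q,\pi$ as above, and fix $H$ and $b$.

\step{1}{Rounding.}
In $D_H$, first replace $\mu^\eta$ by $\rho^\eta$. This changes $D_H$ by at most $\alpha_N$ in $L^1(\Omega\times I^2)$. Then replace $H(x,y,w)$ by $H(\pi x,\pi y,w)$. By \eqref{eq:round}, each of the two terms changes by at most $2(\varepsilon+\alpha_N)$ in the same norm. What remains is
\[
\sum_{x,y\in Q}\one_{\{\pi Y_\xi=x\}}E_{xy}(\xi,\eta),\qquad
E_{xy}(\xi,\eta)=\one_{\{\pi Y_\eta=y\}}h_{xy}(v_{\xi\eta})-p_y(\eta)\,q_0^{\xi,\eta}(h_{xy}),
\]
where $h_{xy}=H(x,y,\cdot)\in\BL_1(J)$ and $p_y(\eta)=\mathbb P(\pi Y_\eta=y)$. The factor $\one_{\{\pi Y_\xi=x\}}$ comes out of the integral in $\eta$, and we bound it by $1$.

\step{2}{A variance and a cut norm.}
Fix $x,y\in Q$ and put $V_{\xi\eta}=\one_{\{\pi Y_\eta=y\}}h_{xy}(v_{\xi\eta})$. Since $Y_\eta$ and $v_{\xi\eta}$ are independent,
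\[
E_{xy}(\xi,\eta)=(V_{\xi\eta}-\E V_{\xi\eta})+p_y(\eta)\,\big(\bar q_0^{N,\xi,\eta}-q_0^{\xi,\eta}\big)(h_{xy}).
\]
For fixed $\xi\in I_i^N$, the restriction of $\eta\mapsto b(\eta)V_{\xi\eta}$ to $I_j^N$ is a function of $(X^N_{j,0},B^N_j,w^N_{ij,0})$. These triples are independent as $j$ runs over $[N]$, including $j=i$. So \eqref{eq:lln} applies to the first term. For the second term, $bp_y$ is an admissible test function in the cut norm. Therefore
\[
\E\int_I\Big|\int_IE_{xy}(\xi,\eta)\,b(\eta)\,d\eta\Big|\,d\xi\le N^{-1/2}+d_{\BL,\square}(\bar q_0^N,q_0).
\]
None of these bounds depends on $H$ or $b$. Summing them gives
\[
\Delta_N\le4\varepsilon+5\alpha_N+|Q|^2\big(N^{-1/2}+d_{\BL,\square}(\bar q_0^N,q_0)\big).
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proposition}[Propagation of independence]\label{pr:couple}
As $N\to\infty$, $\|X-Y\|_{L^2}\to0$.
\end{proposition}

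\begin{proof}
Subtracting \eqref{eq:F}, with $z=Z_\xi$, from \eqref{eq:X} gives
\[
X_\xi(t)-Y_\xi(t)=\int_0^t\!\int_I\big[\Pi_s(X_\xi,X_\eta,v_{\xi\eta})-\Pi_s(Y_\xi,Y_\eta,v_{\xi\eta})\big]\,d\eta\,ds+\int_0^t\!\int_ID_{\Pi_s}(\xi,\eta)\,d\eta\,ds .
\]
Each of the $d$ coordinates of $\Pi_s/L$ lies in $\BL_1(\cC^2\times J)$. Hence $u(t)=\E\int_I\|X_\xi-Y_\xi\|_t\,d\xi$ satisfies
\[
u(t)\le2L\int_0^tu(s)\,ds+d\,LT\Delta_N .
\]
Gr\"onwall's lemma and Lemma \ref{le:key} give $u(T)\to0$. The paths $X_\xi$ and $Y_\xi$ have the same input and drifts bounded by $L$, so $\|X_\xi-Y_\xi\|\le2LT$. Consequently $\|X-Y\|_{L^2}^2\le2LT\,u(T)\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The extended empirical measure and the empirical probability-graphon of \eqref{eq:particles} are
\[
\mu^{N,\xi}=\delta_{X_i^N}\in\cP(\cC),\qquad q_t^{N,\xi,\eta}=\delta_{Nw_{ij}^N(t)}\in\cP(\R),\qquad \xi\in I_i^N,\ \eta\in I_j^N .
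\]
A measure-preserving bijection $\varphi$ of $I$ turns them into $\mu^{N,\varphi}$ and $q_t^{N,\varphi}$, with fibers $\mu^{N,\varphi(\xi)}$ and $q_t^{N,\varphi(\xi),\varphi(\eta)}$. A permutation $\sigma$ of $[N]$ induces such a bijection, which translates $I_i^N$ onto $I_{\sigma(i)}^N$ and fixes $1$. The following precise form of Theorem \ref{th:main} contains \cite[Theorem 6.1]{CP}.

\begin{theorem}\label{th:full}
Let Assumptions \ref{as:coef}--\ref{as:ind} hold. There exist a subsequence $N_k\to\infty$, measure-preserving bijections $\varphi_k$ induced by deterministic permutations of $[N_k]$, a fibered measure $\mu_0$ on $\R^d$ with finite second moment, and a probability-graphon $q_0$ with values in $\cP(J)$, with the following properties.

For any initial states $X_0(\xi)\sim\mu_0^\xi$ and any Wiener processes $B(\cdot,\xi)$ independent of $X_0(\xi)$, the system \eqref{eq:limit} has a unique strong solution. Its law $\mu$ has finite second moment. Define
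\[
q_t^{\xi,\eta}=\int_\cC\E\big[q_y^{\xi,\eta}(t)\big]\,\mu^\eta(dy).
\]
Then, as $k\to\infty$,
\begin{align}
d_{W_2,2}(\E\mu^{N_k,\varphi_k},\mu)&\to0,\label{eq:c1}\\
\E\,W_2(\mu^{N_k,\varphi_k},\mu)&\to0,\label{eq:c2}\\
\sup_{t\in[0,T]}d_{\BL,\square}(\E q_t^{N_k,\varphi_k},q_t)&\to0,\label{eq:c3}\\
\sup_{t\in[0,T]}\E\,d_\BL(q_t^{N_k,\varphi_k},q_t)&\to0.\label{eq:c4}
\end{align}
The distances in \eqref{eq:c2} and \eqref{eq:c4} are taken between measures on $\cC\times I$ and on $\R\times I^2$, respectively.
\end{theorem}

\begin{proof}
Take the permutations, the subsequence and $(\mu_0,q_0)$ from Proposition \ref{pr:compact}. Permuting the agents preserves \eqref{eq:particles} and the assumptions. We may therefore suppose that $\varphi_k$ is the identity, write $N$ for $N_k$, and use Section \ref{sec:prop}. Proposition \ref{pr:wp} gives well-posedness and identifies $\mu$. By \eqref{eq:char},
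\begin{equation}\label{eq:qt}
q_t^{\xi,\eta}=(\Phi_t)_\#\big(\mu^\xi\otimes\mu^\eta\otimes q_0^{\xi,\eta}\big).
\end{equation}

\step{1}{Proof of \eqref{eq:c1}.}
The pair $(X_\xi,Y_\xi)$ couples $\E\mu^{N,\xi}$ and $\rho^\xi$. By \eqref{eq:alpha} and Proposition \ref{pr:couple},
\[
d_{W_2,2}(\E\mu^N,\mu)\le\|X-Y\|_{L^2}+\alpha_N\to0 .
\]

\step{2}{Proof of \eqref{eq:c2}.}
Take $\varepsilon,Q,\pi$ as in \eqref{eq:round}, and round the labels as well by setting
\[
\theta=\int_I\delta_{(\pi Y_\xi,\ \varepsilon\lfloor\xi/\varepsilon\rfloor)}\,d\xi .
\]
This random measure is carried by a finite set $S\subset\cC\times I$ that does not depend on $N$. Coupling through the common label and using \eqref{eq:round}, we get
\[
\E\,W_2(\mu^N,\theta)\le\|X-Y\|_{L^2}+\alpha_N+2\varepsilon,\qquad W_2(\E\theta,\rho)\le\alpha_N+2\varepsilon .
\]
Moreover, $W_2(\rho,\mu)\le\alpha_N$. To compare $\theta$ with $\E\theta$, leave their common mass in place and apply \eqref{eq:lln}:
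\[
\E\,W_2(\theta,\E\theta)^2\le\operatorname{diam}(S)^2\sum_{s\in S}\E\big|\theta(\{s\})-\E\theta(\{s\})\big|\le\operatorname{diam}(S)^2\,|S|\,N^{-1/2}.
\]
Thus $\limsup_N\E\,W_2(\mu^N,\mu)\le4\varepsilon$ for every $\varepsilon>0$.

\step{3}{Proof of \eqref{eq:c3}.}
Let $t\in[0,T]$, $f\in\BL_1(\R)$ and $H=f\circ\Phi_t$, so that $|H|\le1$ and $H/L\in\BL_1(\cC^2\times J)$. By \eqref{eq:qt},
\begin{align*}
q_t^{N,\xi,\eta}(f)-q_t^{\xi,\eta}(f)
={}&\big[H(X_\xi,X_\eta,v_{\xi\eta})-H(Y_\xi,Y_\eta,v_{\xi\eta})\big]+D_H(\xi,\eta)\\
&+\big[\bar H(\xi,\eta,Y_\xi)-\E\bar H(\xi,\eta,Y_\xi)\big]+\int_\cC\bar H(\xi,\eta,x)\,(\rho^\xi-\mu^\xi)(dx).
\end{align*}
Integrate against $a\otimes b$ and take the expected absolute value. The first and last terms are controlled by the Lipschitz constant of $H$, and the second by Lemma \ref{le:key}. For the third, apply \eqref{eq:lln} to $V_\xi=a(\xi)\int_I\bar H(\xi,\eta,Y_\xi)b(\eta)\,d\eta$. Uniformly in $t,f,a,b$, we obtain
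\begin{equation}\label{eq:tested}
\E\big|\langle q_t^N(f)-q_t(f),a\otimes b\rangle\big|\le r_N:=2L\|X-Y\|_{L^2}+L\Delta_N+N^{-1/2}+L\alpha_N\to0 .
\end{equation}
Moving the expectation inside the absolute value gives \eqref{eq:c3}.

\step{4}{Proof of \eqref{eq:c4}.}
All the measures $q_t^N$ and $q_t$ are carried by the compact box $[-L,L]\times I^2$. Fix $\varepsilon>0$. By the Arzel\`a--Ascoli and Weierstrass theorems, there are polynomials $P_1,\dots,P_m$ such that every function in $\BL_1(\R\times I^2)$ is within $\varepsilon$ of one of them on this box. Hence
\[
d_\BL(q_t^N,q_t)\le2\varepsilon+\sum_{l=1}^m\Big|\int_{\R\times I^2}P_l\,d(q_t^N-q_t)\Big| .
\]
On the box, each monomial is a constant multiple of a product $f(w)a(\xi)b(\eta)$ allowed in \eqref{eq:tested}. So $\sup_t\E\,d_\BL(q_t^N,q_t)\le2\varepsilon+C_\varepsilon r_N$, with $C_\varepsilon$ independent of $N$. Let $N\to\infty$ and then $\varepsilon\to0$.
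\end{proof}

\section{Special cases and extensions}\label{sec:ext}

Three further statements can be read off from the proof.

\topic{Convergent initial data.}
Subsequences and permutations enter only through Proposition \ref{pr:compact}. They depend on the initial laws alone, and not on $K$, $\Gamma$, $\nu$ or $T$. If \eqref{eq:data} holds from the start, then \eqref{eq:c1}--\eqref{eq:c4} hold for the whole sequence with the original labels.

\topic{Undirected initial networks.}
Assumption \ref{as:ind} concerns one row of the weight matrix at a time, so different rows may be dependent. In particular, the theorem covers symmetric matrices whose entries on and above the diagonal are independent of one another and of the states.

\topic{Other additive noises.}
We used only that the $B_i^N$ are independent of one another and of the data, and that they share a fixed law on paths starting at $0$ with $\E\|B_i^N\|^2<\infty$. Theorem \ref{th:full} therefore holds for any such continuous noise, for instance fractional Brownian motion, with the equations read in integral form.

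\end{document}
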